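\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cE}{\mathcal E}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\Hull}{\operatorname{Hull}}
\newcommand{\Rips}{\operatorname{Rips}}
\newcommand{\para}[1]{\medskip\par\noindent\textbf{#1}\quad}

\title{$\SL_n(\Z[1/N][t,t^{-1}])$ is of type $\mathrm F_{\lfloor(4n-5)/3\rfloor}$ for highly divisible $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the result in the title. Thus, over a ring of Krull dimension two, passing from one place to two raises the finiteness length of $\SL_n$ by an amount linear in $n$. We also answer a question of Bux and Wortman: if $R$ is any $m$--place ring, then $\SL_n(R)$ is not of type $\mathrm{FP}_{m(n-1)}$.
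\end{abstract}

\maketitle

\section{Introduction}

This paper proves the following finiteness theorem.

\begin{thm}\label{A}
For every $n\ge2$ there is a number $p_0\ge 2$ with the following property. If the positive integer $N$ is divisible by all primes $p\le p_0$, then $\SL_n(\Z[1/N][t,t^{-1}])$ is of type $\mathrm F_d$, where
\[
d=n-2+\Bigl\lceil\frac{n-1}3\Bigr\rceil=\Bigl\lfloor\frac{4n-5}3\Bigr\rfloor .
\]
\end{thm}

\para{Types \boldmath$\mathrm F_d$ and $\mathrm{FP}_d$}
Type $\mathrm F_d$ means that the group has a classifying space with finitely many cells in each dimension up to $d$. It implies type $\mathrm{FP}_d$, which asks for a free resolution of the trivial module $\Z$ that is finitely generated through degree $d$. The \emph{finiteness length} of a group is the supremum of the $d$ for which it is of type $\mathrm F_d$.

\para{Rings of functions on curves}
Let $\mathcal C$ be an irreducible smooth projective curve over an algebraically closed field $k$. Bux--Wortman \cite{BW06} call a unital subring $R\le k(\mathcal C)$, not contained in $k$, an \emph{$m$--place ring} if there are disjoint finite nonempty sets $S_1,\dots,S_m\subseteq\mathcal C$ such that:
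\begin{enumerate}
\item all poles of elements of $R$ lie in $S_1\cup\dots\cup S_m$;
\item an element of $R$ with a pole at one point of $S_i$ has a pole at every point of $S_i$.
\end{enumerate}
They asked whether $\SL_n(R)$ can be of type $\mathrm{FP}_{m(n-1)}$ for such a ring. It cannot.

\begin{thm}\label{B}
If $R$ is an $m$--place ring and $n\ge2$, then $\SL_n(R)$ is not of type $\mathrm{FP}_{m(n-1)}$.
\end{thm}

In particular, $\SL_n(\Z[1/N][t])$ has finiteness length at most $n-2$. By Theorem~\ref{A}, inverting $t$ raises the finiteness length by at least $(n-1)/3$.

\para{Finiteness properties of linear groups}
For $S$--integers in a global function field, the finiteness length of $\SL_n$ is $|S|(n-1)-1$. The upper bound is in \cite{BW07}, and the lower bound is a case of the Rank Theorem of Bux--K\"ohl--Witzel \cite{BKW}. Earlier cases include $\SL_2$, by Stuhler \cite{Stu}, and $\SL_n(\F_q[t])$ for $q$ large compared with $n$, by Abels and Abramenko \cite{Abe,Abr}. Our hypothesis on $N$ is analogous to theirs on $q$.

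For rings of dimension two, upper bounds were found by Krsti\'c--McCool \cite{KM97,KM99}, Bux--Wortman \cite{BW06}, Bux--Mohammadi--Wortman \cite{BMW} and Gandini \cite{Gan}. Gandini's criterion gives Theorem~\ref{B} for $\Z[t]$ and $\Z[t,t^{-1}]$. It requires cell stabilizers of type $\mathrm{FP}_\infty$, which a general $m$--place ring does not provide.

The classical lower bounds come from algebraic $K$--theory. They are finite generation for $n\ge3$, by Suslin \cite{Sus}, and finite presentability in the stable range, by Rehmann--Soul\'e \cite{RS}. Allcock \cite{All} has related results for affine Kac--Moody groups. For large $n$, Theorem~\ref{A} reaches degrees well above $n$, outside the range of homological stability.

Theorem~\ref{A} does not determine the finiteness length: the upper bound from Theorem~\ref{B} is $2n-3$. Nor does our method apply when $N=1$.

\para{About the proof}
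As in \cite{BW06}, the group acts on a product of two Bruhat--Tits buildings with residue field $\Q$. We regard a vertex as a vector bundle on the projective line over $\Z[1/N]$, and we keep only the bundles that degenerate mildly at every prime. These span a highly connected complex. It is not cocompact, because certain vertices carry an unbounded integer invariant, their \emph{height}.

The task is to lower the heights in a disc. We can replace the disc near a vertex by a generic one, at the cost of raising all heights to a fixed power. In a residue of type $A_1\times A_1$ we can do much better, and lower heights to an arbitrarily small power. This uses the congruence subgroup property of $\SL_2(\Z[1/N])$ and the large sieve. A count on the Dynkin diagram shows that the second move can be used at one node out of every three.

The filtration in Section~\ref{cones} follows Abramenko \cite{Abr}, and the choice of cone points is in the spirit of Ekedahl's sieve \cite{Eke}. The treatment of exceptional characters goes back to Linnik \cite{Lin}.

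\para{Outline of the paper}
Section~\ref{action} deduces Theorem~\ref{A} from four propositions, which are proved in Sections~\ref{cones}--\ref{stabs}. Section~\ref{comments} contains the short proof of Theorem~\ref{B}.

\section{The action on a product of buildings}\label{action}

Put $A=\Z[1/N]$ and $\Gamma=\SL_n(A[t,t^{-1}])$. Unless we say otherwise, a \emph{prime} is a prime number not dividing $N$. Let $X_\infty$ and $X_0$ be the buildings of homothety classes of lattices in $\Q(t)^n$ for the valuations at $\infty$ and $0$. The product
\[
X=X_\infty\times X_0
\]
is contractible of dimension $2n-2$. Its cells are products of simplices, and we call its top cells \emph{chambers}.

\para{Lattices and bundles}
Extend the standard basis $e_1,\dots,e_n$ by $e_{k+n}=te_k$ for $k\in\Z$. Let $x_i^0$ be the lattice at $\infty$ generated by the $e_k$ with $k\le i$. Let $y_j^0$ be the lattice at $0$ generated by the $e_k$ with $k>j$. We write $x_i$, resp.\ $y_j$, for a lattice of the same volume as $x_i^0$, resp.\ $y_j^0$. Its \emph{type} is its index modulo $n$.

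A cell of type $(I,J)$, where $I,J\subseteq\Z/n$ are nonempty, consists of an increasing periodic chain of lattices $x_i$ with types in $I$ and a decreasing one of lattices $y_j$ with types in $J$. The lattices $x_i^0$ and $y_j^0$ form the \emph{standard} cell of that type.

The lattices $x_i,y_j$ extend the module $A[t,t^{-1}]^n$ to a reflexive sheaf $E(x_i,y_j)$ on the regular surface $\mathbb P^1_A$. This is a vector bundle, and its fibers have Euler characteristic $i-j$. For nested lattices, the quotient of the corresponding bundles is a free $A$--module. Hence the link of a cell $c$ in $X$ is the spherical building of $G_c(\Q)$, where $G_c$ is a product of general linear groups over $A$.

Reducing the bundles modulo $p$ maps $X$ to its analogue over $\F_p$. On links this is the usual reduction of flags.

\para{Codistances}
Over any field $k$, the two buildings form a twin building \cite{Abr,AB}. Its Weyl group is the affine symmetric group, generated by the periodic transpositions $s_i=(i,i+1)$ for $i\in\Z/n$. The codistance $w=\delta(D)$ of a chamber $D$ is given by
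\begin{equation}\label{h0}
h^0(E(x_i,y_j))=\#\{l\le i\mid w(l)>j\}.
\end{equation}
We use the Bruhat order and three standard facts.
\begin{itemize}
\item[(T1)] The codistances of the chambers containing a cell $c$ of type $(I,J)$ form a double coset for $\langle s_i\mid i\notin I\rangle$ and $\langle s_j\mid j\notin J\rangle$. It is determined by the numbers \eqref{h0} for the lattices of $c$. We write $\delta(c)$ for its least element.
\item[(T2)] On the chambers containing a cell of codimension one, $\delta$ takes two values, whose lengths differ by one. The larger value is taken exactly once.
\item[(T3)] If $\delta(c)=1$, then an element of $\GL_n(k[t,t^{-1}])$ carries the lattices of the standard cell to the corresponding lattices of $c$.
\end{itemize}
For a cell of $X$, we write $\delta_0$ for its codistance over $\Q$ and $\delta_p$ for that of its reduction. By semicontinuity $\delta_0\le\delta_p$, with equality for almost all $p$.

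\para{Tame cells}
In Section~\ref{cones} we fix $p_0$ and a number $\eta>0$, both depending only on $n$. A set $\cE$ of prime numbers is \emph{thin} if $\sum_{p\in\cE}1/p<\eta$ and $\cE$ has $O(\log x)$ elements below $x$.

Fix a thin set $\cE$. Constants called $C$ depend only on $n$ and $N$, and \emph{not} on $\cE$. The meaning of ``large'' may depend on $\cE$. We will choose $\cE$ last.

A cell $c$ is \emph{tame at $p$} if $\delta_p(c)=s_F:=\prod_{i\in F}s_i$, where $F\subseteq\Z/n$ has no two consecutive elements, and $F=\emptyset$ if $p\in\cE$. The allowed codistances are closed downward in the Bruhat order. A cell is \emph{tame} if $\delta_0(c)=1$ and it is tame at every prime. Let $Y\subseteq X$ be the subcomplex of tame cells.

\begin{lemma}\label{tame}
A cell is tame at $p$ if and only if, for all its lattices, the reduction of $E(x_i,y_j)$ has $h^0=\max(i-j,0)$, except that $h^0=1$ is allowed when $i=j$ and $p\notin\cE$. In particular, $Y$ is a full subcomplex of $X$.
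\end{lemma}

\begin{proof}
Necessity follows from \eqref{h0}. Conversely, let $F$ be the set of types at which the exception occurs, and suppose $i,i+1\in F$. The nonzero sections for $(x_i,y_i)$ and $(x_{i+1},y_{i+1})$ lie in the one-dimensional space of sections for $(x_{i+1},y_i)$. So they are proportional, and they give a section for $(x_i,y_{i+1})$. This is excluded. Thus $F$ has no consecutive elements, and $\delta_p=s_F$ by (T1).
\end{proof}

\para{Heights}
A vertex of the form $(x_i,y_i)$ is a \emph{diagonal vertex of type $i$}. A cell has at most one diagonal vertex of each type. The \emph{height} of a tame diagonal vertex is
\[
\Delta=\#H^1(E(x_i,y_i)).
\]
It is a positive integer prime to $N$ and to $\cE$. A prime $p$ divides it if and only if $\delta_p\neq1$ at that vertex. Let $Y(h)\subseteq Y$ consist of the cells all of whose diagonal vertices have height at most $h$.

Let $c$ be a tame cell of type $(\Sigma,\Sigma)$, and let $\Lk(c)$ be its link in $Y$. This is a subcomplex of a spherical building of dimension $2(n-|\Sigma|)-1$. An edge of $\Lk(c)$ joining a lattice at $\infty$ to a lattice at $0$ of the same type $i$ determines a diagonal vertex. We call it a \emph{diagonal edge of type $i$} and give it the height of that vertex. Let $\Lk(c;h)$ be the subcomplex in which all diagonal edges have height at most $h$.

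A map of complexes is \emph{$k$--trivial} if it factors up to homotopy through a $k$--connected complex. For $k\ge0$ this means that the target is nonempty and the map is null-homotopic on the $k$--skeleton. For $k=-1$ it means that the target is nonempty. Every map is $(-2)$--trivial.

Here are the four propositions that we need.

\begin{prop}\label{conn}
The complex $Y$ is $(2n-4)$--connected.
\end{prop}

\begin{prop}\label{fill}
If $h$ is large and $c\subseteq Y(h)$ has type $(\Sigma,\Sigma)$, then the inclusion $\Lk(c;h)\to\Lk(c;h^C)$ is $(2(n-|\Sigma|)-2)$--trivial.
\end{prop}

\begin{prop}\label{rankone}
For every $K$ there is a thin set $\cE$ such that the following holds for all large $\ell$. Let $c\subseteq Y(\ell^K)$ have type $(\Sigma,\Sigma)$, and suppose that $b\notin\Sigma$ and $b\pm1\in\Sigma$. Then the vertices of type $b$ in $\Lk(c)$, together with the diagonal edges of type $b$ and height at most $\ell$, form a connected graph with at least one edge.
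\end{prop}

\begin{prop}\label{cocpt}
The group $\Gamma$ has finitely many orbits of cells in $Y(h)$, and the cell stabilizers are of type $\mathrm F_\infty$.
\end{prop}

\para{Keeping some heights low}
Fix $\ell\le h$. For $T\subseteq\Z/n-\Sigma$, let $\Lk(c;T,h)\subseteq\Lk(c;h)$ be the subcomplex in which the diagonal edges with type in $T$ have height at most $\ell$. Call $B\subseteq T$ a \emph{packing} if the sets $\{b-1,b,b+1\}-\Sigma$, for $b\in B$, are disjoint subsets of $T$.

\begin{lemma}\label{game}
There is a constant $C$, independent of $K$, with the following property. Let $\cE$ be as in Proposition~\ref{rankone}, let $\ell$ be large, and suppose that $\ell\le h$ and $h^C\le\ell^K$. If $c\subseteq Y(h)$ has type $(\Sigma,\Sigma)$ and $B\subseteq T$ is a packing, then $\Lk(c;T,h)\to\Lk(c;T,h^C)$ is $k$--trivial for
\[
k=2(n-|\Sigma|)-2-|T|+|B|.
\]
\end{lemma}

\begin{proof}
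We induct on $|T|$, enlarging $C$ at each of the at most $n$ steps. The case $T=\emptyset$ is Proposition~\ref{fill}.

Suppose first that some $b\in B$ has $b\pm1\in\Sigma$. Let $x_b$ be a vertex of $\Lk(c)$, and let $y_j$ be a lattice from a vertex of $\Lk(c)$ of another type. Then $y_j\subseteq y_{b+1}$ or $y_j\supseteq y_{b-1}$. Accordingly, every fiber of $E(x_b,y_j)$ has $h^0=0$ or $h^1=0$. The same holds with $0$ and $\infty$ exchanged.

By Lemma~\ref{tame}, the vertices of type $b$ therefore span a join factor of $\Lk(c)$. Let $\Theta$ be the connected graph of Proposition~\ref{rankone}, and let $e$ be one of its edges. We obtain
\[
\Lk(c;T,h)=\Theta*\Lk(c\cup e;T-b,h),
\]
and likewise for $h^C$. By induction, with the packing $B-b$, the inclusion of the second factors is $(k-2)$--trivial. The join of a connected complex and a $(k-2)$--connected one is $k$--connected, so this case is done.

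Otherwise, choose $i\in T$ as follows. If $B$ is empty, $i$ is arbitrary. If not, $i$ is a neighbor of some $b\in B$. After discarding $b$, if there is one, we have a packing of $T-i$. By induction,
\[
\Lk(c;T,h)\to\Lk(c;T-i,h')
\]
is $k$--trivial, where $h'$ is a fixed power of $h$.

The target is obtained from $\Lk(c;T,h')$ by adding the stars of the diagonal edges $e$ of type $i$ with heights in $(\ell,h']$. The open stars are disjoint. The star of $e$ is a cone, attached along
\[
\partial e*\Lk(c\cup e;T-i,h').
\]
Now $B$ is a packing of $T-i$ relative to $\Sigma\cup\{i\}$. By induction, the inclusion of $\Lk(c\cup e;T-i,h')$ in $\Lk(c\cup e;T-i,h'')$ is $(k-1)$--trivial, where $h''$ is a fixed power of $h'$. Its join with $\partial e$ is $k$--trivial, and the target of that join lies in $\Lk(c;T,h'')$.

Hence the inclusion $\Lk(c;T,h')\to\Lk(c;T,h'')$ extends over the $(k+1)$--skeleton of $\Lk(c;T-i,h')$. Composing a cellular null-homotopy with this extension completes the proof.
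\end{proof}

\para{Brown's criterion}
A group is of type $\mathrm F_d$ if it acts cocompactly on a $(d-1)$--connected complex with cell stabilizers of type $\mathrm F_\infty$ \cite{Bro}.

\begin{proof}[Proof of Theorem~\ref{A}]
Let $\Sigma=\{i\}$. The set $\Z/n-i$ has the packing $\{i+1,i+4,\dots\}$, with $\lceil(n-1)/3\rceil$ elements. Removing one type from $T$ costs at most one element of the packing. So for every $T\subseteq\Z/n-i$, Lemma~\ref{game} applies with
\[
k\ge 2n-4-(n-1)+\lceil(n-1)/3\rceil=d-1.
\]

Let $Y(T,h)\subseteq Y(h)$ be the subcomplex in which the diagonal vertices with type in $T$ have height at most $\ell$. For $i\notin T$, it is obtained from $Y(T\cup\{i\},h)$ by coning off the links $\Lk(v;T,h)$ of some diagonal vertices $v$ of type $i$. No two of these vertices lie in a common cell. By Lemma~\ref{game}, the inclusion $Y(T\cup\{i\},h)\to Y(T\cup\{i\},h^C)$ extends over the $d$--skeleton of $Y(T,h)$.

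Treat the $n$ types in turn. We find a constant $C_1$ such that, whenever $\ell$ is large and $h^{C_1}\le\ell^K$, the identity of $Y(\ell)$ extends to a map from $Y(\ell)\cup Y(h)^{(d)}$ to $Y(\ell)$. The constant $C_1$ does not depend on $K$ or $\cE$. Take $K\ge2C_1$, choose $\cE$ by Proposition~\ref{rankone}, and fix a large $h_0$.

A sphere of dimension less than $d$ in $Y(h_0)$ bounds a disc in some $Y(h)$, by Proposition~\ref{conn}. Taking $\ell=\max(h_0,\sqrt h)$, we see that it bounds a disc in $Y(\ell)$. After finitely many repetitions it bounds a disc in $Y(h_0)$. Thus $Y(h_0)$ is $(d-1)$--connected, and Proposition~\ref{cocpt} allows us to apply Brown's criterion.
\end{proof}

\section{Generic cones}\label{cones}

Fix a cell $c$. We identify the cells $\sigma\supseteq c$ with the simplices of the spherical building of $G_c$, so that $c$ is the empty simplex. Let $P_\sigma\le G_c$ be the parabolic subgroup of $\sigma$.

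A chamber $D\supseteq c$ is \emph{in general position} to $\sigma$ if it lies in the open $P_\sigma$--orbit of the flag variety. In that case let $\Hull(\sigma,D)$ be the convex hull of $\sigma$ and $D$. It is the union of the minimal galleries from $\operatorname{proj}_\sigma D$ to $D$. Its chambers are the values at $D$ of boundedly many $P_\sigma$--equivariant morphisms $\varphi$ from the open orbit to the flag variety. These morphisms are defined over $A$.

Suppose that $D$ is in general position to all simplices of a finite subcomplex that contains no chamber. Then geodesics to the center of $D$ contract that subcomplex within the union of the hulls.

\begin{lemma}\label{count}
Work over a field with $q$ elements. In any $P_\sigma$--orbit of chambers $D'\supseteq c$, the proportion with $\delta(D')\not\le\delta(\sigma)$ is at most $n^2/q$. If $\delta(\sigma)=1$, the proportion for which $\delta(D')$ has length at least two is at most $n^4/q^2$.
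\end{lemma}

\begin{proof}
Choose a chamber $D_0\supseteq\sigma$ with $\delta(D_0)=\delta(\sigma)$. The orbit is a union of Schubert cells relative to $D_0$. The chambers of a Schubert cell correspond to the galleries from $D_0$ of one reduced type, whose length is less than $n^2$. There are $q$ choices at each step of such a gallery. By (T2), at most one choice increases $\delta$, and it increases the length by one.
\end{proof}

\para{Choosing the cone point}
We fix a number $\mu$, depending only on $n$, which is specified in the proof of Proposition~\ref{conn}. We then take $p_0$ large and $\eta$ small in terms of $n$ and $\mu$.

\begin{lemma}\label{cone}
Let $\sigma_\alpha\supseteq c$ be at most $\mu$ cells with $\delta_0(\sigma_\alpha)=1$, and let $P$ be a finite set of primes. There is a chamber $D\supseteq c$, in general position to each $\sigma_\alpha$, with the following property. Every chamber $D'$ of $\Hull(\sigma_\alpha,D)$ has $\delta_0(D')=1$, and for every prime $p$, either
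\begin{enumerate}
\item $\delta_p(D')\le\delta_p(\sigma_\alpha)$, or
\item $p\notin P\cup\cE$ and $\delta_p(D')$ has length one.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $A$--bases for the modules that define $G_c$. They give coordinates $\xi=(\xi_1,\dots,\xi_\nu)$ on a big cell of the flag variety. We look for $D=D(\xi)$ with $\xi\in\Z^\nu$.

\emph{Step 1: one prime.} Let $p$ be a prime. All but a proportion $O(\mu/p)$ of the chambers over $\F_p$ lie in the big cell and are in general position to every $\sigma_\alpha$. Each $\varphi$ maps the open orbit onto an orbit, with fibers of equal size. As $p>p_0$, Lemma~\ref{count} provides a class of $\xi$ modulo $p$ on which we have general position and (1) holds for all $\alpha$ and $D'$. This step does not use the hypothesis on $\delta_0$.

\emph{Step 2: almost all primes.} Suppose first that $c\subseteq\sigma$ are standard cells, so that everything is defined over $\Z$. Over $\Q$, the maps $\varphi$ extend to a $P_\sigma$--invariant open set whose complement has codimension at least two.

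The locus where $\delta$ has length at least two is closed. By Lemma~\ref{count}, it has codimension at least two in each $P_\sigma$--orbit. There are finitely many orbits and $\varphi$ is equivariant, so the preimage of this locus also has codimension at least two. Likewise, the locus where $\delta(\varphi(D))\ne1$ has positive codimension.

Hence, in a projective embedding of the flag variety, there are integral forms $f,g,F$ as follows. None of them vanishes identically, and $f$ and $g$ have no common divisorial component. For all but finitely many $p$, and for $D$ in general position:
\begin{itemize}
\item if $f$ or $g$ is nonzero at $D$ modulo $p$, then all $\delta_p(\varphi(D))$ have length at most one;
\item if $F$ is nonzero at $D$ modulo $p$, then all $\delta_p(\varphi(D))$ are trivial.
\end{itemize}
We fix these forms once and for all, for each of the finitely many standard pairs.

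By (T3), some $\gamma_\alpha\in\GL_n(\Q[t,t^{-1}])$ carries a standard cell to $\sigma_\alpha$. It preserves $\delta_p$ whenever $\gamma_\alpha^{\pm1}$ is $p$--integral. Transporting the forms gives nonzero polynomials $f_\alpha,g_\alpha,F_\alpha\in\Z[\xi]$, with $f_\alpha,g_\alpha$ coprime over $\Q$ and with degrees bounded in terms of $n$. They have the two properties above for all primes not dividing some integer $Q$. We take $Q$ divisible by at least one prime and by all primes in $P$.

\emph{Step 3: the choice.} Make a unimodular change of variables with bounded coefficients, so that the leading coefficient in $\xi_1$ of each of these polynomials is a constant. Multiply $Q$ by those constants. For the primes $p\mid Q$, prescribe $\xi$ modulo $p$ by Step 1.

Choose $\xi_2,\dots,\xi_\nu$ in the prescribed classes so that the product $Q'$ of the resultants $\operatorname{Res}_{\xi_1}(f_\alpha,g_\alpha)$ is nonzero. Let $\kappa$ be a bound, in terms of $n$ and $\mu$, for the degree of $\prod_\alpha f_\alpha F_\alpha$. We may assume $p_0>\kappa$. For the primes dividing $Q'$ but not $Q$, prescribe $\xi_1$ so that this product is nonzero modulo $p$. At any other prime, $f_\alpha$ and $g_\alpha$ have no common root.

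The prescriptions put $\xi_1$ in an arithmetic progression. It remains to make $\prod_\alpha F_\alpha(\xi)$ nonzero and prime to those primes of $\cE$ that do not divide $QQ'$. On the first $L$ terms of the progression, the values of this product are polynomially bounded in $L$. So the number of terms that fail is at most
\[
\kappa\bigl(1+\eta L+O(\log L)\bigr).
\]
We take $\eta<1/(2\kappa)$, and then some term succeeds once $L$ is large. Finally $\delta_0(D')=1$, because $\delta_p(D')=1$ for almost all $p$.
\end{proof}

The proof gives a bound that we will need in Section~\ref{control}:
\begin{itemize}
\item[($*$)] If $Q$ and the coefficients of $f_\alpha,g_\alpha,F_\alpha$ are at most $L$ in absolute value, and $L$ is large, then we can take $|\xi|\le L^C$.
\end{itemize}
Indeed, $\xi_2,\dots,\xi_\nu$ can be found among boundedly many terms of their progressions. This bounds $Q'$ by a power of $L$, and $\xi_1$ is among the first $L$ terms of its progression.

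\para{Connectivity of the tame complex}

\begin{proof}[Proof of Proposition~\ref{conn}]
Let $X'\subseteq X$ be the subcomplex where $\delta_0=1$. For a finite set $P$ of primes, let $Y_P\subseteq X'$ consist of the cells that are tame outside $P$. Then $Y_\emptyset=Y$, and $X'$ is the directed union of the $Y_P$. It suffices to show that the inclusions $Y_{P-p}\subseteq Y_P$ and $X'\subseteq X$ arise by coning off $(2n-4)$--connected complexes.

For the first inclusion, add cells in the order of the length of $\delta_p$. Consider a cell with $\delta_p=w\ne1$. By (T1), a face has the same codistance exactly when its two sets of types contain the two descent sets of $w$. All other faces have smaller codistance. So there is a unique smallest face $c$ with $\delta_p(c)=w$.

Let $L_c$ be the part of the link of $c$ in $Y_P$ where $\delta_p=w$. Each stage of the filtration cones off complexes $\partial c*L_c$. If $r=2n-3-\dim c$ is the dimension of the link in $X$, we must show that $L_c$ is $(r-1)$--connected.

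By Lemma~\ref{cone}, a sphere of dimension less than $r$ in a subcomplex of $L_c$ with at most $\mu$ simplices contracts in a subcomplex of $L_c$ that is larger by a factor depending only on $n$. Here we count the empty simplex, and we allow the empty sphere. Use this to map the cone over the $(r-1)$--skeleton of $L_c$ into $L_c$, one simplex at a time and in order of dimension. There are fewer than $2n$ dimensions, and each simplex has fewer than $2n$ facets. So the sizes of the subcomplexes that occur are bounded in terms of $n$. We let $\mu$ be such a bound.

The same argument treats $X'\subseteq X$, with $\delta_0$ in place of $\delta_p$. To choose a cone point in this case, take a prime $p$ with $\delta_p(\sigma_\alpha)=\delta_0(\sigma_\alpha)$ for all $\alpha$, and use Step 1 alone. It gives $\delta_0(D')\le\delta_p(D')\le\delta_0(\sigma_\alpha)$.
\end{proof}

\section{Fillings of polynomial height}\label{control}

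A sphere in $\Lk(c;h)$ may be spread over a large part of an orbit of the stabilizer of $c$, so a single cone point gives no control of heights. We will let the cone point move.

\para{The standard stabilizers}
Let $H$ be the group scheme of matrices over Laurent polynomials that preserve each lattice of the standard cell of type $(I,J)$. Such a matrix may send $e_k$ to a vector involving $e_l$ exactly when no index $i$ with type in $I$ satisfies $k\le i<l$, and no index $j$ with type in $J$ satisfies $l\le j<k$. Thus
\[
H=G\ltimes U,
\]
where $G$ is a product of general linear groups and $U$ is an iterated extension of additive groups over $\Z$. If $I\cap J\neq\emptyset$, then $H$ is the stabilizer in $\GL_n$ of two coordinate flags.

Choose $n$--periodic integers $\lambda_k$ such that $\lambda_{i+1}-\lambda_i$ is positive for $i\in J-I$, negative for $i\in I-J$, and zero for $i\notin I\cup J$. This is possible because either $I\cap J\ne\emptyset$ or both signs occur. The diagonal matrix $z$ with entries $N^{\lambda_k}$ is central in $G(A)$. Conjugation by $z$ multiplies each root coordinate of $U$ by a positive power of $N$.

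The group $H$ has \emph{class number one}: given $a_p\in H(\Q)$ for all prime numbers $p$, almost all in $H(\Z_{(p)})$, some $a\in H(\Q)$ lies in every $a_pH(\Z_{(p)})$. This holds for general linear and additive groups, and it passes to $U$ and to $G\ltimes U$.

For the rest of this section $I\cap J\ne\emptyset$. We give $\GL_n(\Q)$ the left invariant pseudometric with
\[
\operatorname{dist}(1,g)=\sum_v\log\max(\|g\|_v,\|g^{-1}\|_v),
\]
where the sum runs over the operator norms at all places of $\Q$. Up to constants, this is the logarithm of the largest numerator or denominator in $g$.

\begin{lemma}\label{reduce}
Let $g\in H(\Q)$, and let $Q\ge2$ be an integer. If $Qg$ and $Qg^{-1}$ have entries in $\Z$, resp.\ $A$, then $g$ is within $C\log Q$ of $H(\Z)$, resp.\ $H(A)$.
\end{lemma}

\begin{proof}
In the first case, left multiplication by $G(\Z)$ puts the diagonal blocks in Hermite normal form. Write the result as $ug'$ with $u\in U(\Q)$ and $g'\in G(\Q)$. Left multiplication by $U(\Z)$ moves the entries of $u$ into $[0,1]$. All numerators and denominators are now at most $Q^C$.

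In the second case, class number one lets us multiply $g$ on the left by an element of $H(A)$ so that $g^{\pm1}$ is integral at the divisors of $N$. Then the first case applies.
\end{proof}

\para{Rips complexes}
Let $\Rips_\rho(S)$ be the complex of finite subsets of $S$ of diameter at most $\rho$. Call $S$ \emph{linearly contractible} if for every $k$ there is a constant $C_k$ such that $\Rips_\rho(S)\to\Rips_{C_k\rho}(S)$ is $k$--trivial for all $\rho\ge1$. It is enough to check this on spheres.

A nonempty subset of a complete $\mathrm{CAT}(0)$ space is linearly contractible if spheres in its $\rho$--neighborhood contract in its $C\rho$--neighborhood. To see this, use geodesic simplices in one direction, and subdivision and nearby points in the other.

\begin{lemma}\label{rips}
The group $H(A)$ is linearly contractible.
\end{lemma}

\begin{proof}
We begin with an extension principle. Let a group with a left invariant pseudometric act isometrically on a space with base point $o$, with coarsely Lipschitz orbit map. Suppose that each $g$ is within $C(1+\operatorname{dist}(o,go))$ of the stabilizer of $o$. If the orbit and the stabilizer are linearly contractible, then so is the group.

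To prove this, project a sphere to the orbit and fill it there by a triangulated disc. Lift the disc one simplex at a time, keeping the lift of each simplex in the preimage of a ball of radius $O(\rho)$ about its vertices. Such a preimage lies within $O(\rho)$ of a coset of the stabilizer. So the boundary of each simplex can be filled, with a bounded change of scale in each dimension.

The group $\Z$, with distance $\log(1+|a-b|)$, has contractible Rips complexes for $\rho\ge1$.

For $\GL_k(\Z)$, use the symmetric space of positive forms of determinant one. Let $T_\rho$ be the set of forms whose minimum on $\Z^k-0$ is at least $e^{-\rho}$. The deformation of the symmetric space onto the well-rounded retract \cite{Ash} does not decrease this minimum, and it ends in $T_0$. Hence $T_\rho$ is contractible. The $\rho$--neighborhood of the orbit of the standard form lies in $T_{C\rho}$. By Minkowski reduction, $T_\rho$ lies in the $C\rho$--neighborhood of that orbit. So $\GL_k(\Z)$ is linearly contractible.

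Applying the extension principle to one block or root coordinate at a time, we see that $H(\Z)$ is linearly contractible.

Finally, let $H(A)$ act on the product of the extended Bruhat--Tits buildings of $\GL_n(\Q_p)$ for $p\mid N$. The standard vertex $o$ has stabilizer $H(\Z)$. By Lemma~\ref{reduce} and the extension principle, it remains to treat the orbit.

The points $z^{-j}o$, for $j\ge0$, lie on a ray whose endpoint is fixed by $H(A)$. Moving all points toward this endpoint at the same speed does not increase distances. It moves $go$ through the points $gz^{-j}o$, which lie in $G(A)o$ for large $j$. So a compact subset of the $\rho$--neighborhood of the orbit is carried, within the $(\rho+C)$--neighborhood, into the $(\rho+C)$--neighborhood of the building of $G$. That neighborhood is convex, and $G(A)$ acts cocompactly on the building of $G$.
\end{proof}

\para{Frames}
Fix a tame diagonal vertex $v=(x_i,y_i)$ of height $\Delta\le h$, and put $E=E(x_{i+n},y_i)$. By Lemma~\ref{tame}, $E$ is trivial over $\Q$ and $H^1(E)=0$. Let $\Lambda=H^0(E)$ and $V=\Lambda\otimes\Q$. The restrictions $L_\infty$ and $L_0$ of $E$ to the two boundary sections are lattices in $V$, and both contain $\Lambda$ with index $\Delta$. In particular, $\Lambda\otimes\mathcal O\to E$ has determinant $\Delta$, up to a unit.

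Cells containing $v$ correspond to pairs of flags in $V$. For $i<j<i+n$, the lattices $x_j$ and $y_j$ correspond to subspaces $V_j$ and $W_j$ of dimensions $j-i$ and $n-j+i$. If $(x_j,y_j)$ is tame, its height $\Delta_j$ is the index of $\Lambda$ in $L_\infty/(L_\infty\cap V_j)\oplus L_0/(L_0\cap W_j)$. Therefore
\begin{equation}\label{index}
\iota_j\mid\Delta_j\quad\text{and}\quad\Delta_j\le\Delta^2\iota_j,
\qquad\text{where }\iota_j=[\Lambda:(\Lambda\cap V_j)\oplus(\Lambda\cap W_j)].
\end{equation}

A \emph{frame} is an ordered basis of $V$. Frames inherit the pseudometric of $\GL_n(\Q)$. A frame is \emph{standard} for a cell $\sigma\ni v$ if each $V_j$ of $\sigma$ is spanned by an initial segment of it, and each $W_j$ by a final segment. If $\delta_0(\sigma)=1$, the standard frames form a coset of $H(\Q)$, where $H$ belongs to the type of $\sigma$.

\begin{lemma}\label{frame}
Every cell $\sigma\ni v$ of $Y(h)$ has a standard frame $g_\sigma$ whose $A$--span lies between $Q\Lambda$ and $\Lambda$, for some positive integer $Q\le h^n$.
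\end{lemma}

\begin{proof}
Let $Q$ be the product of the heights in $\sigma$. For a prime $p$, choose a chamber containing $\sigma$ with the same $\delta_p$. Its new diagonal vertices have $\delta_p=1$. So the chamber has $\delta_0=1$, and by \eqref{index} the $p$--part of each $\iota_j$ divides $Q$.

The projections of $V$ onto the lines $V_j\cap W_{j-1}$ are differences of the projections onto the $V_j$ along the $W_j$. Hence $Q$ times each of them preserves $\Lambda_{(p)}$. Generators for the intersections of these lines with $\Lambda_{(p)}$ form a standard frame that has the required property at $p$. Class number one gives a single frame that works at all primes.
\end{proof}

Say that a frame is \emph{$\rho$--adapted} to $\sigma$ if it is within $\rho$ of a standard frame for $\sigma$ and within $\rho$ of an $A$--basis of $\Lambda$. Let $\Phi_\sigma(\rho)$ be the set of such frames. It shrinks as $\sigma$ grows. For $h$ large and $\rho\ge C\log h$, we have three facts.

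\begin{itemize}
\item[(F1)] If $\sigma\subseteq Y(h)$, then $\Rips_\rho(\Phi_\sigma(\rho))\to\Rips_{C\rho}(\Phi_\sigma(C\rho))$ is $2n$--trivial.
\item[(F2)] A tame cell with a $\rho$--adapted frame has all its heights at most $e^{C\rho}$.
\item[(F3)] Let $c\ni v$, and let $g$ be $\rho$--adapted to at most $\mu$ tame cells $\sigma_\alpha\supseteq c$. Then $D$ can be chosen so that the hulls $\Hull(\sigma_\alpha,D)$ are tame and $g$ is $C\rho$--adapted to all their chambers.
\end{itemize}

For (F1), Lemmas~\ref{reduce} and~\ref{frame} show that $\Phi_\sigma(\rho)$ contains $g_\sigma H(A)$ and lies in its $C\rho$--neighborhood. Now apply Lemma~\ref{rips}. Fact (F2) follows from \eqref{index}.

For (F3), run the proof of Lemma~\ref{cone} with $P=\emptyset$. Take $\gamma_\alpha$ to send $e_{i+1},\dots,e_{i+n}$ to a standard frame within $\rho$ of $g$. Then $\gamma_\alpha^{\pm1}$ is $p$--integral as soon as $p\nmid\Delta$ and that frame spans $\Lambda_{(p)}$. The modules defining $G_c$ are subquotients of $L_\infty$ and $L_0$. They have $A$--bases whose coordinates relative to $g$ have numerators and denominators at most $e^{C\rho}$. So ($*$) applies with $L=e^{C\rho}$. The subspaces in each chamber $\varphi(D)$ then have spanning vectors with bounds of the same form, and so do the lines $V_j\cap W_{j-1}$. This gives a standard frame within $C\rho$ of $g$.

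\begin{proof}[Proof of Proposition~\ref{fill}]
Let $v$ be a diagonal vertex of $c$, and put $k=2(n-|\Sigma|)-2$. We may assume $k\ge0$. Let $\mathcal J_\rho$ be the simplicial complex with simplices $\sigma*\tau$, where $\sigma$ is a simplex of $\Lk(c;h)$ and $\tau$ is a simplex of $\Rips_\rho(\Phi_\sigma(\rho))$. Either may be empty, the empty $\sigma$ standing for $c$.

We claim that $\Lk(c;h)\to\mathcal J_\rho$ is $k$--trivial for $\rho=C\log h$. Subdivide the $k$--skeleton barycentrically. Using (F1) and induction on $j$, map the simplex given by a chain $\sigma_0\subset\dots\subset\sigma_j$ into $\Rips_{\rho_j}(\Phi_{\sigma_0}(\rho_j))$, where $\rho_j$ is a constant times $\log h$.

This map and the inclusion both send that simplex into the closed star of $\sigma_0$ in $\mathcal J_\rho$. The stars are contractible, and the star of each $\sigma_l$ lies in that of $\sigma_0$. So the two maps are homotopic. The new map is null-homotopic in $\Rips_\rho(\Phi_c(\rho))$ by (F1), and the claim follows.

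Next we extend the inclusion of $\Lk(c;h)$ in $\Lk(c)$ over the $(k+1)$--skeleton of $\mathcal J_\rho$, in order of dimension. We require that a simplex $\sigma*\tau$ with $\tau\ne\emptyset$ maps into a subcomplex of bounded size, and that the frames of $\tau$ are $C\rho$--adapted to all simplices of that subcomplex.

The frames of $\tau$ are within $\rho$ of each other. So, by induction, the boundary of $\sigma*\tau$ maps into such a subcomplex. It is a sphere of dimension at most $k$, which is less than the dimension of the building. Hence (F3) provides the extension. The sizes are bounded by $\mu$, exactly as in the proof of Proposition~\ref{conn}.

By (F2), the image of the extension lies in $\Lk(c;h^C)$. Composing it with a cellular null-homotopy in $\mathcal J_\rho$ finishes the proof.
\end{proof}

\section{Links of rank one}\label{one}

\para{Small generators for unit groups}
In the next lemma, primes dividing $N$ are allowed.

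\begin{lemma}\label{sieve}
For every positive integer $K$ there is a thin set $\cE$ such that the following holds for all large $\ell$. If $M\le\ell^K$ is odd and prime to $\cE$, then $(\Z/M)^\times$ is generated by the prime numbers $p\le\ell$ with $p\nmid M$ and $p\notin\cE$.
\end{lemma}

\begin{proof}
Implied constants may depend on $K$. For $j\ge1$, put $y=2^{2^j}$ and $x=y^{2K}$. Call a primitive Dirichlet character \emph{$j$--bad} if it has prime order, its conductor is odd and at most $x$, and it takes the value $1$ at all but $(\log x)^2$ of the primes up to $y$.

We first show that there are $O(1)$ such characters. Selberg's form of the large sieve \cite[Th\'eor\`eme 7A]{Bom} states that
\[
\sum_{\substack{qr\le Q\\(q,r)=1}}\frac{q}{\phi(qr)}\sideset{}{^*}\sum_{\chi\bmod q}\Bigl|\sum_{a\le L}u_a\chi(a)c_r(a)\Bigr|^2\le(L+Q^2)\sum_{a\le L}|u_a|^2,
\]
where $c_r$ is the Ramanujan sum and $\chi$ runs over primitive characters.

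Put $z=y^{1/4}$. Let $\mathcal N$ be the set of integers up to $x^3$ all of whose prime factors lie in $(z,y]$. For $a\in\mathcal N$ and squarefree $r\le z$, we have $c_r(a)=\pm1$, with a sign independent of $a$. The sum of $1/\phi(r)$ over the squarefree $r\le z$ prime to $q$ is at least $(\phi(q)/q)\log z$. Taking $Q=xz$, we obtain
\begin{equation}\label{large}
\log z\sum_{q\le x}\ \sideset{}{^*}\sum_{\chi\bmod q}\Bigl|\sum_{a\in\mathcal N}\chi(a)\Bigr|^2\le2x^3|\mathcal N|.
\end{equation}

Moreover $|\mathcal N|\gg x^3/\log x$. To see this, put $k=12K$. Choose $k-1$ primes in $[y^{1/2-1/(8k)},y^{1/2}]$, with product $a$, and one more prime in $(z,x^3/a]$. Since $y^{1/2}\le x^3/a\le y^{5/8}$, the estimates of Chebyshev and Mertens give the bound.

A $j$--bad character equals $1$ on all but $x^3(\log x)^2/z$ elements of $\mathcal N$. For large $j$, its sum over $\mathcal N$ therefore has modulus at least $|\mathcal N|/2$. By \eqref{large}, there are $O(1)$ such characters.

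Next, the conductor $q$ of a $j$--bad character exceeds $\exp(c\sqrt{\log y})$ for large $j$, where $c>0$ is absolute. Otherwise the prime number theorem for characters \cite[Chapter 20]{Dav} gives $\sum_{p\le y}\chi(p)\log p=o(y)$, apart from a negative term if there is an exceptional zero. But for a bad character this sum is asymptotic to $y$.

An odd conductor of a character of prime order is cube-free. Hence the largest prime factor of $q$ is $\gg\log q\gg2^{j/2}$. Let $\cE$ consist of these largest prime factors, for all $j$--bad characters with $j\ge j_0$. It is thin if $j_0$ is large.

Given a large $\ell$, choose $j$ with $y\le\ell<y^2$, so that $M\le x$. If the stated primes do not generate, then some character modulo $M$ of prime order is trivial on them. Only $O(\log x)$ primes up to $y$ divide $M$ or lie in $\cE$, so the associated primitive character is $j$--bad. Then a prime of $\cE$ divides $M$, a contradiction.
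\end{proof}

\para{The congruence subgroup property}
We use a theorem of Vaserstein \cite{Vas}, with a correction by Liehl \cite{Lie}. For $A=\Z[1/N]$ with $N>1$, and for $M\ge1$, the matrices
$\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\Ma&1\end{smallmatrix}\right)$ with $a\in A$ generate
\[
\Gamma_1(M)=\Bigl\{g\in\SL_2(A)\Bigm| g\equiv\begin{pmatrix}1&*\\0&1\end{pmatrix}\bmod M\Bigr\}.
\]
For a general ring of $S$--integers with infinitely many units, the quotient by the subgroup they generate is a relative $SK_1$. Here it is trivial, since $\Q$ has a real place \cite{BMS}.

\begin{proof}[Proof of Proposition~\ref{rankone}]
Take $\cE$ from Lemma~\ref{sieve}, applied to an integer at least $2K$. Put $E=E(x_{b+1},y_{b-1})$. By Lemma~\ref{tame}, $H^1(E)=0$ and $H^0(E)$ is free of rank two. It maps to the two free modules of rank two
\[
L=E/E(x_{b-1},y_{b-1})\quad\text{and}\quad L'=E/E(x_{b+1},y_{b+1}).
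\]
The cokernels have as their orders the heights $\Delta_{b-1}$ and $\Delta_{b+1}$ in $c$. Put $M=\Delta_{b-1}\Delta_{b+1}\le\ell^{2K}$.

The possible lattices $x_b$ and $y_b$ correspond to unimodular vectors $u\in L$ and $w\in L'$, up to units. On each fiber, and over $A$, the cohomology of $E(x_b,y_b)$ is computed by
\[
H^0(E)\to L/Au\oplus L'/Aw .
\]
The determinant of this map is a bilinear form $\beta(u,w)$, whose own determinant is $M$ up to a unit.

If $x_b$ is a vertex of $\Lk(c)$, then by (T1) there is, over each $\F_p$, a lattice $y_b$ for which the cohomology vanishes. Thus $\beta(u,\cdot)$ is nonzero modulo every prime. Conversely, such a $y_b$ lies between $y_{b+1}$ and $y_{b-1}$, so its existence implies the conditions of Lemma~\ref{tame} for $c\cup x_b$.

For the same reason $\beta$ itself is nonzero modulo every prime. So in suitable bases
\[
\beta(u,w)=u_1w_1+Mu_2w_2 .
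\]
The vertices of our graph are therefore the unimodular rows $(u_1,u_2)$ with $u_1$ prime to $M$ and the unimodular columns $(w_1,Mw_2)$, up to units. By Lemma~\ref{tame}, a row and a column are joined when their product is a unit times a positive integer that is at most $\ell$ and prime to $\cE$.

Let $\Gamma_0(M)\le\GL_2(A)$ be the group of matrices that are upper triangular modulo $M$. It acts on the graph, transitively on the rows and on the columns. The first standard row and the first standard column are joined by an edge. Let $\Omega\le\Gamma_0(M)$ be the stabilizer of the component of this edge.

The group $\Omega$ contains both triangular subgroups of $\Gamma_0(M)$, since these fix the two endpoints. Hence it contains $\Gamma_1(M)$ and the diagonal matrices. It also contains every matrix in $\Gamma_0(M)$ whose upper left entry is one of the primes in Lemma~\ref{sieve}. Such a matrix sends the standard column to a neighbor of the standard row.

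A class in $\Gamma_0(M)/\Gamma_1(M)$ is determined by its determinant and its upper left entry modulo $M$. So Lemma~\ref{sieve} gives $\Omega=\Gamma_0(M)$, and the graph is connected.
\end{proof}

\section{Finiteness properties of cell stabilizers}\label{stabs}

It remains to prove Proposition~\ref{cocpt}.

\para{Orbits}
Scalars act trivially on $X$. Together with $\Gamma$ they generate a subgroup of finite index in $\GL_n(A[t,t^{-1}])$, so we may count the orbits of the latter group.

Consider a tame diagonal vertex of height $\Delta\le h$, with $E$ and $\Lambda$ as in Section~\ref{control}. We have
\[
\Lambda\otimes\mathcal O\subseteq E\subseteq\Delta^{-1}\Lambda\otimes\mathcal O .
\]
Since $H^1(E)=0$, the bundle $E(1)$ is generated by its global sections. These form one of the finitely many modules between $\Lambda\oplus t\Lambda$ and $\Delta^{-1}(\Lambda\oplus t\Lambda)$. So there are finitely many such bundles up to isomorphism, and hence finitely many orbits of such vertices.

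The stabilizer of the vertex contains the congruence subgroup of level $\Delta$ in $\GL(\Lambda)$. By Lemmas~\ref{reduce} and~\ref{frame}, each cell of $Y(h)$ at the vertex has a standard frame within $C\log h$ of a basis of $\Lambda$. So these cells fall into finitely many orbits.

Now let $c$ be a tame cell with no diagonal vertex. By Lemma~\ref{tame}, $\delta_p(c)=1$ for every prime $p$, so $c$ lies in a chamber with $\delta_p=1$. At a diagonal vertex of that chamber, the bundle is trivial over $\Z_{(p)}$ and the two flags are opposite modulo $p$. Thus some $\gamma_p\in\GL_n(\Z_{(p)}[t,t^{-1}])$ carries the standard cell to $c$.

One matrix serves for almost all $p$, and any two of the $\gamma_p$ differ by an element of $H(\Q)$. By class number one, a single matrix serves for all $p$. So there is one orbit of such cells of each type.

\para{Stabilizers}
By (T3), the stabilizer in $\Gamma$ of a tame cell is commensurable with a conjugate of $H(A)\cap\SL_n(A[t,t^{-1}])$. The product of the latter group with $A^\times$ is commensurable with $H(A)$. It therefore suffices to treat $H(A)=G(A)\ltimes U(A)$.

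The arithmetic group $H(\Z)$ is of type $\mathrm F_\infty$ \cite{BS}. So is $\langle z\rangle G(\Z)U(A)$, which is an ascending HNN extension of it, or equals it if $z=1$. Adjoining the center of $G(A)$ gives an extension with finitely generated abelian quotient, which is again of type $\mathrm F_\infty$.

The group $H(A)$ acts through $G(A)$ on the product of the reduced Bruhat--Tits buildings of $G(\Q_p)$ for $p\mid N$. This action is cocompact, and its cell stabilizers are commensurable with the group just described. By Brown's criterion, $H(A)$ is of type $\mathrm F_\infty$. This proves Proposition~\ref{cocpt} and completes the proof of Theorem~\ref{A}.

\section{Comments on the question of Bux and Wortman}\label{comments}

We now prove Theorem~\ref{B}. As in the work of Kropholler \cite{Kro} and Gandini \cite{Gan}, the obstruction is an abelian subgroup of large rank. We choose one that acts freely on a given cocompact subcomplex, so the finiteness properties of stabilizers play no role.

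\begin{proof}[Proof of Theorem~\ref{B}]
Discard those $S_i$ at which no element of $R$ has a pole. At least one set remains. Let $v_i$ be the valuation at a chosen point of each remaining $S_i$.

Every nonzero $a\in R$ has $v_i(a)\le0$ for some $i$, since $a$ either has a pole or is constant. Also, some $f\in R$ has $v_i(f)<0$ for all $i$. Indeed, for suitable positive exponents, $f^a+g^b$ has a pole wherever $f$ or $g$ does.

Put $\Gamma=\SL_n(R)$ and $r=m(n-1)$. Let $X$ be the product of the buildings of $\SL_n(k(\mathcal C))$ for the $v_i$. It is contractible of dimension at most $r$. Suppose that $F_*$ is a free resolution of $\Z$ over $\Z\Gamma$ that is finitely generated through degree $r$. An equivariant, augmentation-preserving chain map $F_*\to C_*(X)$ then has its image in $C_*(X')$ for some cocompact invariant subcomplex $X'$.

Choose representatives for the finitely many orbits of vertices in $X'$. There is an integer $c\ge0$ such that the entries of their stabilizers satisfy $v_i\ge-c$ for all $i$.

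Let $u\in R$ satisfy $v_i(u)<-c$ for all $i$, and let $e_{12}(u)$ be the corresponding elementary matrix. For $\gamma\in\Gamma$, the matrix $\gamma e_{12}(u)\gamma^{-1}-1$ is $u$ times a nonzero matrix over $R$. So one of its entries has $v_i<-c$ for some $i$. Thus $e_{12}(u)$ fixes no vertex of $X'$. As the action preserves types, it stabilizes no cell of $X'$.

Let $U$ be the group generated by the $e_{12}(f^j)$ for $c+1\le j\le c+r+1$. It is isomorphic to $\Z^{r+1}$ or to $(\Z/p)^{r+1}$, and by the preceding paragraph it acts freely on the cells of $X'$. Hence there is a $U$--equivariant, augmentation-preserving chain map $C_*(X')\to F_*$.

The composite $F_*\to C_*(X')\to F_*$ is $U$--homotopic to the identity, and it vanishes in degree $r+1$. So $H_{r+1}(U;\F_p)=0$ for every prime number $p$, which is false.
\end{proof}

\para{The question of the exact finiteness length}
For $N$ as in Theorem~\ref{A}, the finiteness length of $\SL_n(\Z[1/N][t,t^{-1}])$ lies between $\lfloor(4n-5)/3\rfloor$ and $2n-3$. Propositions~\ref{conn}, \ref{fill} and~\ref{cocpt} are strong enough to reach $2n-3$. The loss occurs only in Lemma~\ref{game}, where a diagonal edge costs one dimension unless Proposition~\ref{rankone} applies to it. To close the gap by this method, one would need an analogue of that proposition for links of higher rank.

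\para{The role of \boldmath$N$}
We used the hypothesis on $N$ in two ways. Lemma~\ref{cone} needs large residue fields, and Proposition~\ref{rankone} needs a unit of infinite order. The second use cannot be avoided in our argument, since Vaserstein's theorem fails for $\SL_2(\Z)$.

\end{document}
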